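# A short self-contained proof of the Parisi formula for the random Lotka–Volterra model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gueddari and Hachem computed the limiting free energy of the invariant distribution of a Lotka–Volterra diffusion with a deformed GOE interaction matrix. We prove their theorem in full without quoting any result from spin glass theory. In particular, we use neither the Parisi formula for bounded spins, nor ultrametricity, nor Ruelle cascades. The lower bound adds a single cavity spin, and the overlaps are controlled by one Gaussian integration by parts and a telescoping sum.

## 1. Introduction

### 1.1 The theorem

Fix $\beta,\kappa,\phi>0$ and $\alpha\in\mathbb R$. Let $W=(M+M^\top)/\sqrt2$, where $M$ is an $n\times n$ matrix of independent standard Gaussians. For $x\in\mathbb R_+^n$ and $\sigma\in\mathbb R_+$, put
$$
\Sigma_n=\frac{\kappa}{\sqrt n}W+\frac{\alpha}{n}\mathbf 1\mathbf 1^\top,\qquad
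H_n(x)=\frac\beta2\,x^\top\Sigma_nx,\qquad
\mu(d\sigma)=\sigma^{\beta\phi-1}e^{-\beta\sigma^2/2+\beta\sigma}\,d\sigma .
$$
For a standard Gaussian $Z$, let $\rho(t)=(\mathbb E(Z+t)_+^2)^{1/2}$ and $f=\rho'$. Define
$$
\ell(t)=\alpha f(t)^2+2\kappa\big(\rho(t)-tf(t)\big),\qquad \lambda_+=\ell(t_*),
$$
where $t_*$ is the unique solution of $\kappa t=\alpha f(t)$. Assume $\lambda_+<1$ and set $\varepsilon=(1-\lambda_+)/2$. The free energy is
$$
\widetilde F_n=\frac1n\,\mathbb E\log\int_{\mathbb R_+^n}e^{H_n(x)1_{\mathcal E_n}}\,\mu^{\otimes n}(dx),
\qquad
\mathcal E_n=\Big\{\max_{\xi\in\mathbb R_+^n,\ |\xi|=1}\xi^\top\Sigma_n\xi<1-\varepsilon\Big\}.
$$

Write $c=\beta^2\kappa^2$ and $J=\beta\alpha$. For $D>0$, an element $\zeta\in\mathrm{fop}_D$ consists of an integer $K\ge1$ and sequences
$$
0=\lambda_{-1}<\lambda_0<\dots<\lambda_K=1,\qquad 0=b_0<\dots<b_K=D .
$$
Put $w_k=\lambda_k-\lambda_{k-1}$. Given $a>0$, $h\ge0$, $\gamma\in\mathbb R$ and independent standard Gaussians $Z_1,\dots,Z_K$, let
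$$
Y(\sigma)=\sigma\sum_{k=1}^K\sqrt{c(b_k-b_{k-1})}\,Z_k+Jh\sigma+\gamma\sigma^2. \tag{1}
$$
Start from $X_K=\log\int_0^ae^{Y}d\mu$, set $X_k=\lambda_k^{-1}\log\mathbb E_{Z_{k+1}}e^{\lambda_kX_{k+1}}$, and let $\Phi_a(\zeta,h,\gamma)=X_0$. Finally, define
$$
\Theta(\zeta)=\frac c4\sum_{k=0}^{K-1}\lambda_k(b_{k+1}^2-b_k^2)=\frac c4\Big(D^2-\sum_{k=0}^Kw_kb_k^2\Big),
$$
$$
\mathcal P_{a,D}(\zeta,h,\gamma)=\Phi_a(\zeta,h,\gamma)-\Theta(\zeta)-\gamma D-\frac J2h^2 .
$$

**Theorem** ([GH, Theorem 7]). *If $\lambda_+<1$, then $\widetilde F_n\to F_*$, where*
$$
F_*=\begin{cases}
\displaystyle\sup_{a,D>0}\ \inf_{\zeta\in\mathrm{fop}_D,\ h\ge0,\ \gamma\in\mathbb R}\mathcal P_{a,D}(\zeta,h,\gamma)&\text{if }\alpha\le0,\\[3mm]
\displaystyle\sup_{a,D>0,\ h\ge0}\ \inf_{\zeta\in\mathrm{fop}_D,\ \gamma\in\mathbb R}\mathcal P_{a,D}(\zeta,h,\gamma)&\text{if }\alpha>0.
\end{cases}
$$

The functional $P_a$ of [GH] is $\Phi_a-\Theta$, and it is defined there, as here, for $a,D>0$. The factor $\kappa$ in $\ell$ is missing from the display in [GH, Proposition 4], but is dictated by the scaling relation in its proof. We do not need the standing assumption $\beta\phi>1$ of [GH].

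### 1.2 Previous work

The only proof of this theorem that I know is that of [GH], which follows Panchenko [P3]. Its upper bound is Guerra's interpolation [G]. Its lower bound for $\alpha\le0$ uses:

- the Aizenman–Sims–Starr scheme [ASS], with a number of cavity spins tending to infinity;
- a projection onto spheres and a perturbation enforcing all the Ghirlanda–Guerra identities [GG];
- the approximation of limiting overlap arrays by Ruelle cascades, which rests on the ultrametricity theorem [P2];
- a large deviation lemma from [P3] to remove the self-overlap constraint.

For $\alpha>0$ it quotes the main theorem of [P3].

For bounded spins, the Parisi formula is due to Talagrand [T] and Panchenko [P1, P3]. H.-B. Chen simplified the treatment of the self-overlap [C1] and allowed magnetization terms [C2]; see also [CI]. These results rest on ultrametricity or on Talagrand's two-replica analysis.

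Mourrat [M] showed, using ultrametricity, that a hierarchical external field can make the overlap nearly a function of the branching depth. Arguments avoiding ultrametricity appeared in 2026. Boursier and Mourrat [BM, Theorem 5.1] prove such a concentration estimate for enriched Ising models through a conditioning and log-concavity argument; see [EK] for an account and for its antecedents. OpenAI [O] treats diluted models by combining a finite auxiliary hierarchy with the cavity method, using expansions over replica trees and a shift of branching depths by one level. Our lower bound has the same overall plan as [O].

### 1.3 What is new

The contribution is a short and complete proof, built on three simplifications.

1. **An elementary overlap estimate (Lemma 3).** The conditional mean overlaps at consecutive depths are almost uncorrelated, by integration by parts. At most depths they are also almost equal, because they come from a bounded martingale. Hence they are almost constant. This replaces the whole structure theory of overlap arrays, and it needs no tree expansion, log-concavity or continuous-time construction.
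2. **One cavity spin, for both signs of $\alpha$ (Section 4).** We replace the self-overlap constraint by a quadratic penalty, whose slope is the multiplier $\gamma$. No spherical projection or large deviation lemma is needed.
3. **Splitting shells by the sign of $\gamma$ (Section 5).** The error in the upper bound then depends on neither $\gamma$ nor $a$, so unbounded spins cause no uniformity problem.

Apart from Gaussian integration by parts, we quote two textbook facts.

- *Gaussian Poincaré inequality* [BLM]. An $L$-Lipschitz function of a standard Gaussian vector has variance at most $L^2$.
- *Sudakov–Fernique inequality* [AT]. Let $(A_s)$ and $(B_s)$ be continuous Gaussian processes on a compact set, with equal means and $\operatorname{Var}(A_s-A_t)\le\operatorname{Var}(B_s-B_t)$. Then $\mathbb E\max A\le\mathbb E\max B$.

### 1.4 Notation

Let $m(x)=\frac1n\sum_i x_i$, $r(x)=\frac1n|x|^2$ and $T=(m,r)$. Then
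$$
H_n=S_n+\frac{nJ}2m^2,\qquad \mathbb E\,S_n(x)S_n(x')=\frac{c\,(x\cdot x')^2}{2n},
$$
where $S_n$ is a centered Gaussian process. Put $\mathcal Z_n(B)=\int_Be^{H_n}d\mu^{\otimes n}$.

To treat both signs of $\alpha$ together, call $(\zeta,h,\gamma)\in\mathrm{fop}_D\times\mathbb R_+\times\mathbb R$ *admissible* for $(D,h_0)$ if either $\alpha\le0$ or $h=h_0$. Let $I(a,D,h_0)$ be the infimum of $\mathcal P_{a,D}$ over admissible triples. In both cases,
$$
F_*=\sup_{a,D>0,\ h_0\ge0}I(a,D,h_0).
$$

## 2. The Parisi recursion

This section derives the standard calculus of the recursion, which goes back to [G, T].

Fix $(\lambda_k)$ as above and a finite nonzero measure $\nu$ on a Borel set $\Omega$ of a Euclidean space. By a *Hamiltonian* we mean a function
$$
H(\omega)=u(\omega)+\sum_{k=0}^Kg_k\cdot v_k(\omega),
$$
where $g_0,\dots,g_K$ are independent finite-dimensional standard Gaussian vectors, and $u,v_0,\dots,v_K$ are bounded, measurable and deterministic. Its *mean* is $u$, and its *kernels* are
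$$
\Gamma_k(\omega,\omega')=\sum_{j\le k}v_j(\omega)\cdot v_j(\omega').
$$
Write $g_{K+1}=\omega$, and let $\mathbb E_{g_{K+1}}$ mean integration against $\nu$. Define
$$
X_{K+1}=H,\qquad X_k=\frac1{\lambda_k}\log\mathbb E_{g_{k+1}}e^{\lambda_kX_{k+1}}\quad(0\le k\le K),\qquad\Psi(H)=\mathbb EX_0 .
$$

The following properties are immediate.

- $\Psi$ increases when $\Omega$ is enlarged, and is additive for independent Hamiltonians on a product space.
- If all the randomness is at level $0$, then $\Psi(H)=\mathbb E\log\int e^Hd\nu$. We always place $S_n$ at level $0$.
- The Hamiltonian $Y$ of (1) on $([0,a],\mu)$ has kernels $cb_k\sigma\sigma'$, and $\Psi(Y)=\Phi_a(\zeta,h,\gamma)$.

**The tilted law.** Sample $g_0$ as a standard Gaussian. Then sample $g_1,\dots,g_{K+1}$ in turn, giving $g_{k+1}$ the density $e^{\lambda_k(X_{k+1}-X_k)}$ with respect to its reference measure. The joint density with respect to the Gaussian measures and $\nu$ is
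$$
\exp\Big(H-\sum_{k=0}^Kw_kX_k\Big). \tag{2}
$$
Write $\langle\cdot\rangle$, $\operatorname{Var}$ and $\operatorname{Cov}$ for moments under this law, including the average over $g_0$. A subscript $k$ means conditioning on $g_0,\dots,g_k$. Let $\omega^k$ be the copy of $\omega$ obtained by keeping $g_0,\dots,g_k$ and repeating the later steps independently.

Each $X_k$ is smooth in the Gaussian variables, with bounded first and second derivatives. This justifies the differentiations and integrations by parts below.

Let $\partial$ be the derivative in a parameter of $H$, or in a direction of $(g_0,\dots,g_k)$. Differentiating the recursion gives
$$
\partial X_k=\langle\partial X_{k+1}\rangle_k=\langle\partial H\rangle_k,\qquad
\partial^2X_k=\langle\partial^2X_{k+1}\rangle_k+\lambda_k\operatorname{Var}_k(\partial X_{k+1}). \tag{3}
$$
If $\partial^2H=0$, downward induction and the law of total variance give
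$$
\partial^2X_k\ge\lambda_k\operatorname{Var}_k(\partial H), \tag{4}
$$
because the $\lambda_k$ increase. Since $\nabla X_0=\langle v_0\rangle_0$, the Poincaré inequality gives
$$
\operatorname{Var}X_0\le\sup_\omega\Gamma_0(\omega,\omega). \tag{5}
$$
Finally, let $F(g_0,\dots,g_K,\omega)$ be a bounded vector field with bounded derivatives in the Gaussian variables. Integration by parts against (2) gives, for $j\le K$,
$$
\langle g_j\cdot F\rangle=\langle\operatorname{div}_{g_j}F\rangle+\Big\langle F\cdot\Big(v_j-\sum_{k=j}^Kw_k\langle v_j\rangle_k\Big)\Big\rangle. \tag{6}
$$

**Lemma 1 (interpolation).** *For $i=0,1$, let $H^i=H^{\rm com}+u^i+\Xi^i$, where $u^i$ is bounded and deterministic, $H^{\rm com},\Xi^0,\Xi^1$ are independent Hamiltonians, and the $\Xi^i$ have mean zero. Set*
$$
H^t=H^{\rm com}+(1-t)u^0+tu^1+\sqrt{1-t}\,\Xi^0+\sqrt t\,\Xi^1 .
$$
*Let $\Delta u$ and $\Delta\Gamma_k$ be the mean and kernels of $H^1$ minus those of $H^0$. Then for $0<t<1$, under the tilted law of $H^t$,*
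$$
\frac d{dt}\Psi(H^t)=\Big\langle\Delta u(\omega)+\frac12\Delta\Gamma_K(\omega,\omega)-\frac12\sum_{k=0}^Kw_k\,\Delta\Gamma_k(\omega,\omega^k)\Big\rangle. \tag{7}
$$
*In particular, for $0\le t\le1$,*
$$
|\Psi(H^t)-\Psi(H^0)|\le\sup|\Delta u|+\max_k\sup|\Delta\Gamma_k|. \tag{8}
$$

*Proof.* Let $v_j$ be the coefficients of $H^t$. By (3), the derivative is $\langle\Delta u+\sum_jg_j\cdot\partial_tv_j\rangle$. By (6), it equals
$$
\Big\langle\Delta u+\sum_j\partial_tv_j(\omega)\cdot v_j(\omega)-\sum_kw_k\sum_{j\le k}\partial_tv_j(\omega)\cdot v_j(\omega^k)\Big\rangle .
$$
The pair $(\omega,\omega^k)$ is exchangeable and $\partial_t\Gamma_k=\Delta\Gamma_k$, so this is (7). The bound (8) follows from $\sum_kw_k=1$. ∎

The next lemma is a form of the usual principle that convexity yields concentration.

**Lemma 2 (concentration).** *Let $H+sV$, $s\in\mathbb R$, be Hamiltonians in the same Gaussian variables. Let $\psi$ be convex and differentiable, and let $\theta>0$. Suppose that $\mathbb E|X_0(H+sV)-\psi(s)|\le B$ for $s\in\{0,\pm\theta\}$. Then, under the tilted law of $H$,*
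$$
\theta\,\langle|V-\psi'(0)|\rangle\le\psi(\theta)+\psi(-\theta)-2\psi(0)+4B+2/\lambda_0 .
$$

*Proof.* Fix $s=\pm\theta$ and let $d_k=X_k(H+sV)-X_k(H)$, so that $d_{K+1}=sV$. The recursion gives $e^{\lambda_kd_k}=\langle e^{\lambda_kd_{k+1}}\rangle_k$. Since $\lambda_0\le\lambda_k$, Jensen's inequality yields $\langle e^{\lambda_0d_{k+1}}\rangle_k\le e^{\lambda_0d_k}$.

Iterating, we get $\langle e^{\lambda_0(sV-d_0)}\rangle\le1$, and so $\langle(sV-d_0)_+\rangle\le1/\lambda_0$. Therefore
$$
\big\langle(sV-s\psi'(0))_+\big\rangle\le1/\lambda_0+2B+\big[\psi(s)-\psi(0)-s\psi'(0)\big],
$$
where we used that the bracket is nonnegative. Add the inequalities for $s=\theta$ and $s=-\theta$. ∎

## 3. The overlap estimate

In this section and the next, $K\ge2$ and the weights are equal:
$$
w_k=w=\frac1{K+1},\qquad\lambda_k=(k+1)w .
$$
Suppose that each configuration $\omega$ has a component $x\in[0,a]^n$, and that
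$$
H(\omega)=H'(\omega)+\sum_{k=0}^Ky_k\,z_k\cdot x .
$$
Here $y_k>0$, and $z_k\in\mathbb R^n$ is a block of coordinates of $g_k$ that does not occur in $H'$. The Hamiltonian $H'$ is otherwise arbitrary. With $x^k$ the corresponding component of $\omega^k$, define
$$
R_k=\frac{x\cdot x^k}n,\qquad p_k=\langle R_k\rangle,\qquad L_k=\frac{z_k\cdot x}{ny_k},\qquad N_k=\frac{L_{k+1}-L_k}{w}\quad(k<K).
$$

**Lemma 3.**

*(a) We have $0\le p_0\le\dots\le p_K\le\langle r\rangle$, and $\langle N_k\rangle=p_k$ for $k<K$.*

*(b) If constants $q_k$ satisfy $\langle|N_k-q_k|\rangle\le\eta$ for all $k<K$, then*
$$
\sum_{k=0}^{K-2}w\,\langle|R_k-q_k|\rangle\le\eta+\big(2a^4w+5a^2\eta\big)^{1/2}.
$$

*Proof.* Let $U_k=x\cdot\langle x\rangle_k/n\in[0,a^2]$. This is the conditional mean of $R_k$ given $(g_0,\dots,g_k,x)$. Hence $\langle U_k\rangle=p_k$ and
$$
\operatorname{Var}R_k=\operatorname{Var}U_k+\langle(R_k-U_k)^2\rangle. \tag{9}
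$$
The vectors $\langle x\rangle_k$ form a martingale ending at $x$, with second moments $np_k$. This gives the inequalities in (a). By Cauchy–Schwarz, it also gives
$$
\langle(U_{k+1}-U_k)^2\rangle\le\frac{a^2}n\big\langle|\langle x\rangle_{k+1}-\langle x\rangle_k|^2\big\rangle=a^2(p_{k+1}-p_k). \tag{10}
$$

For a scalar function $\varphi$, apply (6) to the field $\varphi x/(ny_j)$ in the block $z_j$:
$$
\langle L_j\varphi\rangle=\Big\langle\varphi\Big(r-w\sum_{l=j}^KU_l\Big)\Big\rangle+\frac{\langle x\cdot\nabla_{z_j}\varphi\rangle}{ny_j}. \tag{11}
$$
Taking $\varphi=1$ and subtracting the identities for $j+1$ and $j$ gives $\langle N_j\rangle=p_j$. This proves (a).

Now take $\varphi=U_k-p_k$. The function $X_k$ depends on $z_0,\dots,z_K$ only through $\sum_{j\le k}y_jz_j$. By (3) and (4), its gradient in this variable is $\langle x\rangle_k$, and its Hessian $Q_k$ satisfies $Q_k\succeq\lambda_k\operatorname{Cov}_k(x)\succeq w\operatorname{Cov}_k(x)$. So the last term of (11) equals $1_{\{j\le k\}}\,wA_k$, where
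$$
A_k:=\frac{\langle x^\top Q_kx\rangle}{wn^2}\ \ge\ \frac{\langle x^\top\operatorname{Cov}_k(x)\,x\rangle}{n^2}=\langle(R_k-U_k)^2\rangle .
$$
Subtracting the identities (11) for $j+1$ and $j$, we obtain
$$
\operatorname{Cov}(N_j,U_k)=\operatorname{Cov}(U_j,U_k)-1_{\{j=k\}}A_k. \tag{12}
$$
The left side equals $\langle(N_j-q_j)(U_k-p_k)\rangle$, so its absolute value is at most $a^2\eta$.

Let $k\le K-2$. The case $j=k+1$ of (12), together with (10), gives
$$
\operatorname{Var}U_k\le\operatorname{Var}(U_{k+1}-U_k)+2\operatorname{Cov}(U_{k+1},U_k)\le a^2(p_{k+1}-p_k)+2a^2\eta .
$$
The case $j=k$ gives $\langle(R_k-U_k)^2\rangle\le A_k\le\operatorname{Var}U_k+a^2\eta$. By (9),
$$
\operatorname{Var}R_k\le2a^2(p_{k+1}-p_k)+5a^2\eta .
$$
The sum telescopes, so $\sum_{k\le K-2}w\operatorname{Var}R_k\le2a^4w+5a^2\eta$. Part (b) follows from Cauchy–Schwarz and $|p_k-q_k|=|\langle N_k-q_k\rangle|\le\eta$. ∎

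## 4. The lower bound

**Proposition 4.** *For all $a,D>0$ and $h_0\ge0$,*
$$
\liminf_n\frac1n\mathbb E\log\mathcal Z_n([0,a]^n)\ge I(a,D,h_0).
$$

*Proof.* Fix $K\ge2$. Constants denoted by $C$, or implicit in $O(\cdot)$, depend only on $a,D,h_0,c,J$. Constants denoted by $C_K$, or implicit in $O_K(\cdot)$, may also depend on $K$.

**Step 1: penalty and perturbation.** Define
$$
G(m,r)=-K(r-D)^2+\begin{cases}Jm^2/2&\text{if }\alpha\le0,\\ J(h_0m-h_0^2/2)&\text{if }\alpha>0.\end{cases}
$$
In both cases $G\le Jm^2/2$. Let $V_k=z_k\cdot x$ for $0\le k\le K$, where $z_k$ is a new standard Gaussian vector at level $k$. Let $V_{K+1}=nm$ and $V_{K+2}=nr$. (Perturbations by $m$ and by $r$ also appear in [GH] and [C1], respectively.) For $y\in\mathbb R^{K+3}$, define on $([0,a]^n,\mu^{\otimes n})$
$$
H_{n,y}=S_n+nG(T)+\sum_{j=0}^{K+2}y_jV_j,\qquad\psi_n(y)=\Psi(H_{n,y}).
$$
By (3) and (4), $\psi_n$ is convex and $\partial_j\psi_n=\langle V_j\rangle$. By (8), it is $Cn$-Lipschitz in each coordinate on $[-2,2]^{K+3}$.

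From now on $y\in[w,2w]^{K+3}$, and $\operatorname{Av}$ denotes the average over this cube. Since $\sum_{k\le K}y_k^2\le4w$, the bound (8) gives
$$
\psi_n(y)\le\psi_n(0)+Cwn\le\mathbb E\log\mathcal Z_n([0,a]^n)+Cwn. \tag{13}
$$
Let $(e_j)$ be the standard basis, put $\theta=n^{-1/4}$, and define
$$
\eta_n(y)=\theta+\frac1{n\theta}\sum_j\big[\psi_n(y+\theta e_j)+\psi_n(y-\theta e_j)-2\psi_n(y)\big]\ \ge\ \theta .
$$
Integrate the $j$-th bracket over $y_j\in[w,2w]$. The result is a difference of two integrals of $\psi_n(y+\theta e_j)-\psi_n(y)$ over intervals of length $\theta$, so it is at most $Cn\theta^2$. Hence
$$
\operatorname{Av}\eta_n\le C_Kn^{-1/4}. \tag{14}
$$
We shall prove that, for all $n$ and $y$, with $\eta=\eta_n(y)$,
$$
\psi_{n+1}(y)-\psi_n(y)\ge I(a,D,h_0)-C\sqrt w-C_K(\eta+\sqrt\eta). \tag{15}
$$
This suffices. Indeed, average (15) over $y$ and take Cesàro means in $n$. By (14), we get $\liminf_n\frac1n\operatorname{Av}\psi_n\ge I(a,D,h_0)-C\sqrt w$. Then use (13) and let $K\to\infty$.

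**Step 2: choice of $(\zeta,h,\gamma)$.** Fix $n$ and $y$. Under the tilted law of $H_{n,y}$, let
$$
\tau=(\bar m,\bar r)=\langle T\rangle,\qquad q_k=\langle N_k\rangle\quad(k<K).
$$
Take $h=\bar m$ if $\alpha\le0$, and $h=h_0$ if $\alpha>0$. Take $\gamma=-2K(\bar r-D)$. Then
$$
\nabla G(\tau)=(Jh,\gamma),\qquad G(\tau)-\tau\cdot\nabla G(\tau)=-\frac J2h^2-\gamma D+K(\bar r-D)^2. \tag{16}
$$
Set $b_0=0$, $b_K=D$, and
$$
b_k=(1-w)\min(q_k,D)+wDk/K\qquad(0<k<K).
$$
By Lemma 3(a), the $q_k$ are nondecreasing and lie in $[0,\bar r]$. So the $b_k$ are strictly increasing, and with the $\lambda_k$ they define an element $\zeta\in\mathrm{fop}_D$. The triple $(\zeta,h,\gamma)$ is admissible, and
$$
|b_k-q_k|\le wD+|\bar r-D|\qquad(0<k<K). \tag{17}
$$

**Step 3: adding one spin.** For $\omega=(x,\sigma)\in[0,a]^n\times[0,a]$, interpolate as in Lemma 1 between
$$
H^0(\omega)=H_{n,y}(x)+Y(\sigma)\qquad\text{and}\qquad H^1(\omega)=H_{n+1,y}(x,\sigma).
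$$
The common part is $H^{\rm com}=\sum_jy_jV_j(x)$, and all the other Gaussian terms are taken independent. The symbols $T,r,V_j,N_k,R_k$ continue to refer to the first $n$ spins. By additivity,
$$
\Psi(H^0)=\psi_n(y)+\Phi_a(\zeta,h,\gamma),\qquad\Psi(H^1)=\psi_{n+1}(y). \tag{18}
$$
With $R=x\cdot x'/n$, the kernels differ by
$$
\begin{aligned}
\Delta\Gamma_k(\omega,\omega')&=\frac{c(nR+\sigma\sigma')^2}{2(n+1)}-\frac{cnR^2}2-cb_k\sigma\sigma'+\sigma\sigma'\sum_{j\le k}y_j^2\\
&=-\frac c2R^2+c(R-b_k)\sigma\sigma'+O(w+1/n)\\
&=-\frac c2b_k^2+O\big(|R-b_k|+w+1/n\big).
\end{aligned}\tag{19}
$$
With $\hat\sigma=(\sigma,\sigma^2)$, Taylor's formula and (16) show that the means differ by
$$
\begin{aligned}
\Delta u(\omega)&=(n+1)\,G\Big(T+\frac{\hat\sigma-T}{n+1}\Big)-nG(T)-\nabla G(\tau)\cdot\hat\sigma+y_{K+1}\sigma+y_{K+2}\sigma^2\\
&=G(\tau)-\tau\cdot\nabla G(\tau)+O(w)+O_K\big(|T-\tau|+1/n\big).
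\end{aligned}\tag{20}
$$

**Step 4: concentration along the interpolation.** The differences (19) and (20) are bounded by $C_K$. They do not change if we add $sV_j$ to the common part, keeping $\zeta,h,\gamma$ fixed. So (8) and (5) give, for $|s|\le1$ and $t\in[0,1]$,
$$
\mathbb E\big|X_0(H^t+sV_j)-\psi_n(y+se_j)-\Phi_a(\zeta,h,\gamma)\big|\le C_K\sqrt n .
$$
From here on, $\langle\cdot\rangle$ refers to $H^t$. Lemma 2, with $\psi(s)=\psi_n(y+se_j)+\Phi_a(\zeta,h,\gamma)$, gives
$$
\langle|V_j-\partial_j\psi_n(y)|\rangle\le C_K\,n\eta .
$$
The number $\partial_j\psi_n(y)$ is the mean of $V_j$ under the law used in Step 2. Moreover, $m$, $r$ and $N_k$ are linear combinations of the $V_j/n$ with coefficients bounded by $C_K$. Hence
$$
\langle|T-\tau|\rangle\le C_K\eta,\qquad\langle|N_k-q_k|\rangle\le C_K\eta\quad(k<K).
$$
Apply Lemma 3(b) to $H^t$ and use (17). The levels $k=0,K-1,K$ contribute at most $Cw$ to the sum below, so
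$$
\langle|r-b_K|\rangle+\sum_{k=0}^Kw\,\langle|R_k-b_k|\rangle\le2|\bar r-D|+C\sqrt w+C_K(\eta+\sqrt\eta).
$$
Insert (19), (20) and these bounds into (7), and use (16). We get
$$
\frac d{dt}\Psi(H^t)\ge-\Theta(\zeta)-\gamma D-\frac J2h^2+\Big[K(\bar r-D)^2-C|\bar r-D|\Big]-C\sqrt w-C_K(\eta+\sqrt\eta).
$$
The bracket is at least $-C^2/(4K)$, which can be absorbed into $-C\sqrt w$. Integrating over $t$ and using (18) gives
$$
\psi_{n+1}(y)-\psi_n(y)\ge\mathcal P_{a,D}(\zeta,h,\gamma)-C\sqrt w-C_K(\eta+\sqrt\eta).
$$
Since $(\zeta,h,\gamma)$ is admissible, (15) follows. ∎

## 5. The upper bound

As in [GH], we use Guerra's interpolation at fixed $n$, with $a$ of order $\sqrt n$. The slicing in $m$, needed for $\alpha>0$, follows [Ch, GH].

**Proposition 5.** *For every $A>0$ and every real number $\bar F>F_*$,*
$$
\mathbb E\Big(\frac1n\log\mathcal Z_n(\{r\le A\})-\bar F\Big)_+\longrightarrow0 .
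$$

*Proof.* Fix $\delta>0$ and put $C=c/4+|J|/2$. We have $m^2\le r$, and spheres are $\mu^{\otimes n}$-null. So, up to a null set, $\{r\le A\}$ is covered by cells
$$
B=\{x\in\mathbb R_+^n:\ h_0\le m\le h_0+\delta,\ \ D_0<r<D_0+\delta\},
$$
where $(h_0,D_0)$ ranges over a finite subset of $\mathbb R_+^2$ that does not depend on $n$.

Fix $n$ and one cell $B$. It lies in $[0,a]^n$ for $a=\sqrt{n(D_0+\delta)}$. For each $D\in(D_0,D_0+\delta)$, choose a triple $(\zeta_D,h_D,\gamma_D)$, admissible for $(D,h_0)$, at which $\mathcal P_{a,D}<\bar F$. This is possible because $I(a,D,h_0)\le F_*$.

*Claim. If $B'\subset B$ has positive measure and $\gamma_D(r-D)\ge0$ on $B'$, then*
$$
\frac1n\mathbb E\log\mathcal Z_n(B')\le\bar F+C\delta^2. \tag{21}
$$

Drop the subscript $D$. For either sign of $\alpha$, admissibility gives $J(m-h)^2\le|J|\delta^2$ on $B$. So, on $B'$,
$$
H_n\le H^1+n\Big(-\gamma D-\frac J2h^2+\frac{|J|}2\delta^2\Big),\qquad\text{where }H^1=S_n+n(Jhm+\gamma r).
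$$
Using the weights of $\zeta$, interpolate on $B'$ between $H^0=\sum_iY_i(x_i)$ and $H^1$, where the $Y_i$ are independent copies of $Y$. With $R=x\cdot x'/n$, we have $\Delta u=0$ and
$$
\Delta\Gamma_k=\frac{cn}2\big[(R-b_k)^2-b_k^2\big].
$$
Since $|r-b_K|\le\delta$, formula (7) gives $\Psi(H^1)\le\Psi(H^0)+n(c\delta^2/4-\Theta(\zeta))$. Enlarging $B'$ to $[0,a]^n$ gives $\Psi(H^0)\le n\Phi_a(\zeta,h,\gamma)$. This proves the claim.

Let $D_*=\inf\{D:\gamma_D\ge0\}$, with $D_*=D_0+\delta$ if this set is empty. Up to a null set, $B$ splits into two pieces.

- The piece $B\cap\{r>D_*\}$ is empty or an increasing union of sets $B\cap\{r>D\}$ with $\gamma_D\ge0$.
- The piece $B\cap\{r<D_*\}$ is empty or an increasing union of sets $B\cap\{r<D\}$ with $\gamma_D<0$.

By monotone convergence, each piece of positive measure satisfies (21).

Thus $\{r\le A\}$ is covered, up to a null set, by a bounded number of sets $B'$ satisfying (21). By (5), each $\frac1n\log\mathcal Z_n(B')$ has variance at most $c(D_0+\delta)^2/(2n)$. Bounding the sum of the $\mathcal Z_n(B')$ by their number times their maximum, we obtain
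$$
\limsup_n\mathbb E\Big(\frac1n\log\mathcal Z_n(\{r\le A\})-\bar F\Big)_+\le C\delta^2 .
$$
Let $\delta\to0$. ∎

## 6. The cutoff and the end of the proof

The next argument is that of Montanari and Richard [MR], as adapted in [GH].

**Lemma 6.** $\mathbb P(\mathcal E_n)\to1$.

*Proof.* We have $\rho f=\mathbb E(Z+t)_+$, and hence $\rho f'=\mathbb P(Z>-t)-f^2$. This is positive by Cauchy–Schwarz. In particular, $f$ is increasing and $f(-\infty)=0$. Also $f(+\infty)=1$, since $t/\sqrt{1+t^2}\le f\le1$.

The function $\alpha f(t)-\kappa t$ is positive near $-\infty$ and negative near $+\infty$, and it has only one zero. Indeed, for $\alpha\le0$ it is strictly decreasing. For $\alpha>0$ its zeros are positive, and $f(t)/t$ is strictly decreasing on $(0,\infty)$ because $t\rho f'<t\,\mathbb P(Z>-t)<\rho f$. Since $\ell'=2f'(\alpha f-\kappa t)$, it follows that $\lambda_+=\max\ell$.

Put $\chi_t(s)=\alpha s^2+2\kappa(\rho(t)-ts)$, so that $\chi_t(f(t))=\ell(t)$. Then $\inf_t\chi_t(s)\le\lambda_+$ for $s\in(0,1)$. This extends to $s\in\{0,1\}$, because $s\mapsto\inf_t(\rho(t)-ts)$ is nonnegative and concave on $[0,1]$, so its endpoint values are at most its one-sided limits. By compactness, there is a finite set $\mathcal T\subset\mathbb R$ such that
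$$
\min_{t\in\mathcal T}\chi_t(s)<\lambda_++\varepsilon/2\qquad\text{for all }s\in[0,1].
$$

Let $\xi,\xi'$ range over unit vectors of $\mathbb R_+^n$, put $s(\xi)=\xi\cdot\mathbf 1/\sqrt n\in[0,1]$, and let $z$ be a standard Gaussian vector in $\mathbb R^n$. We have
$$
\mathbb E(\xi^\top W\xi-\xi'^\top W\xi')^2=4-4(\xi\cdot\xi')^2\le8-8\,\xi\cdot\xi'=\mathbb E(2z\cdot\xi-2z\cdot\xi')^2 .
$$
The Sudakov–Fernique inequality therefore gives
$$
\mathbb E\max_\xi\Big[\frac{\xi^\top W\xi}{\sqrt n}+2t\,s(\xi)\Big]\le\frac2{\sqrt n}\,\mathbb E|(z+t\mathbf 1)_+|\le2\rho(t).
$$
By the Poincaré inequality, this maximum has variance at most $2/n$. So, with probability tending to one, $\xi^\top\Sigma_n\xi\le\chi_t(s(\xi))+\varepsilon/2$ for all $\xi$ and all $t\in\mathcal T$. On that event, $\max_\xi\xi^\top\Sigma_n\xi<\lambda_++\varepsilon=1-\varepsilon$. ∎

**Proof of the Theorem.** By definition and Lemma 6,
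$$
\widetilde F_n=\frac1n\mathbb E\big[1_{\mathcal E_n}\log\mathcal Z_n(\mathbb R_+^n)\big]+\mathbb P(\mathcal E_n^c)\log\mu(\mathbb R_+),
$$
and the last term tends to zero.

*Lower bound.* Fix $a>0$. By (5), the variance of $\frac1n\log\mathcal Z_n([0,a]^n)$ tends to zero. Therefore
$$
\widetilde F_n\ge\mathbb P(\mathcal E_n)\,\frac1n\mathbb E\log\mathcal Z_n([0,a]^n)-o(1).
$$
Proposition 4 gives $\liminf_n\widetilde F_n\ge I(a,D,h_0)$ for all $a,D,h_0$. Hence $\liminf_n\widetilde F_n\ge F_*$.

*Upper bound.* Let $\bar F>F_*$ be real. On $\mathcal E_n$ we have $H_n(x)\le\beta(1-\varepsilon)|x|^2/2$ for all $x\in\mathbb R_+^n$, so
$$
\mathcal Z_n(\{r>A\})\le e^{-\beta\varepsilon An/4}\Big(\int_0^\infty e^{\beta(1-\varepsilon/2)\sigma^2/2}\mu(d\sigma)\Big)^n .
$$
The integral is finite. We can thus fix $A$, independent of $n$, such that the right side is at most $e^{n\bar F}$. Then, on $\mathcal E_n$,
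$$
\frac1n\log\mathcal Z_n(\mathbb R_+^n)\le\bar F+\frac{\log2}n+\Big(\frac1n\log\mathcal Z_n(\{r\le A\})-\bar F\Big)_+ .
$$
Proposition 5 and Lemma 6 give $\limsup_n\widetilde F_n\le\bar F$. Hence $\limsup_n\widetilde F_n\le F_*$. ∎
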